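\documentclass[12pt,fleqn]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{id}}
\newcommand{\de}{\,\mathrm{d}}

\begin{document}

\title[Tightness and the type of measures]
{Tightness of $P(K\times K)$ and the type of measures:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plebanek and Sobota proved that $L_1(\mu)$ is separable for every regular
probability measure $\mu$ on a compact space $K$, provided that the space
$P(K\times K)$ of such measures on $K\times K$ has countable tightness.
We give a short proof of this theorem. It uses only the Riesz representation
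theorem, the density of $C(K)$ in $L_1(\mu)$, and one finite subcover.
\end{abstract}

\maketitle

\section{Introduction}

A topological space $X$ has \emph{countable tightness} if each point in the
closure of a set $A\sub X$ lies in the closure of a countable subset of $A$.
More generally, $\tau(X)$ is the smallest infinite cardinal $\kappa$ such that
subsets of size at most $\kappa$ always suffice.

Throughout, $K$ and $L$ are compact Hausdorff spaces, and $C(K)$ is the Banach
space of continuous real functions on $K$. The set $P(K)$ of regular Borel
probability measures on $K$ carries the $weak^*$ topology. A measure
$\mu\in P(K)$ has \emph{countable type} if $L_1(\mu)$ is separable.

Our subject is the following result of Plebanek and Sobota
\cite[Theorem 4.1]{PS}.

\begin{quote}
\emph{Countable tightness of $P(K\times K)$ implies that all measures in
$P(K)$ have countable type.}
\end{quote}

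Under MA$(\omega_1)$, countable tightness of $K$ itself is enough, by a theorem
of Fremlin \cite{Fr97}. In ZFC, however, the square cannot be dropped:
Koszmider and Silber \cite{KS} used $\diamondsuit$ to construct a space $K$
which carries a measure of uncountable type although $P(K)$ has countable
tightness.

The proof in \cite{PS} passes to a homogeneous measure of type $\omega_1$ and
applies Maharam's theorem to obtain a transfinite sequence of independent sets.
It then builds $\omega_1$ finitely additive measures on the algebra generated
by Borel rectangles, extends them to regular measures, and examines a cluster
point.

The work closest to ours is that of Avil\'es, Mart\'inez-Cervantes,
Rodr\'iguez and Rueda Zoca, who generalized the theorem to injective tensor
products of Banach spaces \cite[Corollary 7.7]{AMRR}. Their Theorem 3.10
contains the scheme that we follow: approximate the identity by operators with
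separable range, and use tightness to retain only countably many of them.
To apply that result to measures one needs the bounded approximation property
of $C(K)$ and the representation of measures on $K\times K$ by operators
$C(K)\to C(K)^*$. The approximation it yields holds only in the $weak^*$
operator topology, so a further weak compactness argument is needed to reach
norm separability.

We avoid all these steps. For a Borel map $s:K\to K$ with finitely many values,
we move $\mu$ to the graph of $s$. The integral of the single continuous
function $|f(x)-f(y)|$ against the resulting measure is exactly the distance in
$L_1(\mu)$ from $f$ to the simple function $f\circ s$. Tightness therefore gives
approximation in norm at once. The idea of considering measures on $K\times K$
with marginal $\mu$ comes from \cite{PS}. Measures on graphs are familiar from
optimal transport, and Lemma \ref{approx} adapts the usual proof that finitely
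supported measures are dense in $P(K)$.

Sections \ref{sec:2} and \ref{sec:3} contain one lemma each, and the theorem is
proved in section \ref{sec:4}. Section \ref{sec:5}, which is not needed for that
proof, shows that the same method gives the variants stated in \cite{PS}.

\section{Preliminaries}\label{sec:2}

We write $\nu(h)$ for $\int h\de\nu$, and $\|\cdot\|_1$ for the norm of an
$L_1$-space. Two textbook facts will be used, see
\cite[Theorems 2.14 and 3.14]{Ru}. First, $P(K)$ can be identified with the set
of positive linear functionals on $C(K)$ sending $1$ to $1$; the $weak^*$
topology is that of pointwise convergence on $C(K)$. Second, $C(K)$ is dense in
$L_1(\mu)$ for each $\mu\in P(K)$.

Let $S$ be the set of all maps $s:K\to K$ such that $s(K)$ is finite and
$s^{-1}(y)$ is Borel for each $y\in s(K)$.

\begin{lemma}\label{criterion}
A measure $\mu\in P(K)$ has countable type if there is a countable set
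$S_0\sub S$ such that
\begin{equation}\label{star}
\inf_{s\in S_0}\|f-f\circ s\|_1=0\quad\mbox{for every } f\in C(K).
\end{equation}
\end{lemma}

\begin{proof}
The functions $\sum_{y\in s(K)}q_y\chi_{s^{-1}(y)}$, where $s\in S_0$ and the
$q_y$ are rational, form a countable set. Its closure in $L_1(\mu)$ contains
$f\circ s$ for all $f\in C(K)$ and $s\in S_0$. By \eqref{star} this closure
contains $C(K)$, so it is all of $L_1(\mu)$.
\end{proof}

\section{Graph measures on $K\times K$}\label{sec:3}

Fix $\mu\in P(K)$, and let $\id$ be the identity map of $K$. For
$s\in S\cup\{\id\}$ define $\nu_s\in P(K\times K)$ by
\[
\nu_s(h)=\int_K h(x,s(x))\de\mu(x),\qquad h\in C(K\times K).
\]
The integrand is bounded and Borel: it is continuous if $s=\id$, and for
$s\in S$ it agrees with $h(\cdot,y)$ on $s^{-1}(y)$. The functional $\nu_s$ is
linear and positive, and $\nu_s(1)=1$.

\begin{lemma}\label{approx}
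For every finite $H\sub C(K\times K)$ and every $\eps>0$ there is $s\in S$ such
that
\[
|h(x,s(x))-h(x,x)|<\eps\quad\mbox{for all } x\in K \mbox{ and } h\in H.
\]
Consequently, $\nu_{\id}\in\ol{\{\nu_s:s\in S\}}$.
\end{lemma}

\begin{proof}
For $y\in K$, the set
\[
U_y=\{x\in K: |h(x,y)-h(x,x)|<\eps \mbox{ for all } h\in H\}
\]
is open and contains $y$. Choose a finite cover $U_{y_1},\dots,U_{y_n}$ of $K$
and put $s(x)=y_j$, where $j$ is the least index with $x\in U_{y_j}$. Then
$s\in S$ is as required. Integrating, we get
$|\nu_s(h)-\nu_{\id}(h)|<\eps$ for all $h\in H$, which proves the second
assertion.
\end{proof}

\section{Main result}\label{sec:4}

\begin{theorem}[Plebanek and Sobota]\label{main}
If the tightness of $P(K\times K)$ is countable, then $L_1(\mu)$ is separable
for each $\mu\in P(K)$.
\end{theorem}

\begin{proof}
Fix $\mu\in P(K)$. By Lemma \ref{approx} and countable tightness, there is a
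countable set $S_0\sub S$ with $\nu_{\id}\in\ol{\{\nu_s:s\in S_0\}}$. Given
$f\in C(K)$, put $h_f(x,y)=|f(x)-f(y)|$. Then $h_f\in C(K\times K)$ and
$\nu_s(h_f)=\|f-f\circ s\|_1$. Since $\nu\mapsto\nu(h_f)$ is continuous,
\begin{equation}\label{key}
\inf_{s\in S_0}\|f-f\circ s\|_1=\inf_{s\in S_0}\nu_s(h_f)\le\nu_{\id}(h_f)=0.
\end{equation}
By Lemma \ref{criterion}, $L_1(\mu)$ is separable.
\end{proof}

\begin{remark}
Both the proof above and that of Lemma \ref{criterion} remain valid when
``countable'' is replaced by ``of size at most $\kappa$'', for any infinite
cardinal $\kappa$. Hence the density of $L_1(\mu)$ is at most
$\tau(P(K\times K))$ for every $K$ and every $\mu\in P(K)$.
\end{remark}

\section{Consequences and a question}\label{sec:5}

\subsection{Property (C)}

The space $P(K\times K)$ has \emph{convex countable tightness} if each point in
the closure of a set $M\sub P(K\times K)$ lies in the closed convex hull of a
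countable subset of $M$. A Banach space has Corson's \emph{property (C)} if each
family of its closed convex subsets with empty intersection contains a countable
subfamily with empty intersection. Pol \cite{Po82} showed that the two
hypotheses of the next theorem are equivalent, but we do not need this fact.

\begin{theorem}[{\cite[Theorem 5.6]{PS}}]
If $P(K\times K)$ has convex countable tightness, or if $C(K\times K)$ has
property (C), then all measures in $P(K)$ have countable type.
\end{theorem}

\begin{proof}
Fix $\mu\in P(K)$. The inequality in \eqref{key} still holds when $\nu_{\id}$
lies only in the closed convex hull of $\{\nu_s:s\in S_0\}$, because the sets
$\{\nu:\nu(h_f)\ge c\}$ are closed and convex. This settles the first case.

In the second case, consider the closed convex sets
\[
C_s=\{h\in C(K\times K):\nu_{\id}(h)=0,\ \nu_s(h)\ge1\},\qquad s\in S.
\]
Their intersection is empty by Lemma \ref{approx}, so
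$\bigcap_{s\in S_0}C_s=\emptyset$ for some countable $S_0\sub S$. If
$c=\inf_{s\in S_0}\|f-f\circ s\|_1$ were positive for some $f\in C(K)$, then
$h_f/c$ would belong to the latter intersection. Thus \eqref{star} holds, and
Lemma \ref{criterion} applies.
\end{proof}

\subsection{Two different factors}

The next result is stated without proof in \cite[Theorem 4.2]{PS}. To compare
measures on different spaces we use, here only, the following consequence of
Maharam's theorem \cite{Ma42}: a probability measure of uncountable type has a
normalized restriction whose measure algebra is isomorphic, with preservation of
measure, to that of the usual measure on $2^\kappa$ for some uncountable
$\kappa$. We write $A^\bullet$ for the class of a set $A$ in a measure algebra.

\begin{theorem}
If both $P(K)$ and $P(L)$ contain a measure of uncountable type, then
$P(K\times L)$ does not have countable tightness.
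\end{theorem}

\begin{proof}
Take $\mu\in P(K)$ and $\lambda\in P(L)$ whose measure algebras are those of
$2^\kappa$ and $2^{\kappa'}$, with $\kappa,\kappa'$ uncountable. By symmetry we
may assume that $\kappa\le\kappa'$. The projection $2^{\kappa'}\to2^\kappa$
gives a measure-preserving embedding $\varphi$ of the measure algebra of $\mu$
into that of $\lambda$. Let $T:L_1(\mu)\to L_1(\lambda)$ be the induced linear
isometry, so that $T\chi_A=\chi_B$ whenever $\varphi(A^\bullet)=B^\bullet$.

For $s\in S$ choose a Borel map $\tilde s:L\to s(K)$ with
$\tilde s^{-1}(y)^\bullet=\varphi(s^{-1}(y)^\bullet)$ for all $y\in s(K)$. Then
$f\circ\tilde s=T(f\circ s)$ for $f\in C(K)$. Define $\rho_s\in P(K\times L)$ by
\[
\rho_s(h)=\int_L h(\tilde s(z),z)\de\lambda(z),\qquad h\in C(K\times L).
\]
Lemma \ref{approx}, applied to the functions $(x,y)\mapsto f(y)$, gives a net
$(s_\alpha)$ in $S$ such that $f\circ s_\alpha\to f$ uniformly for each
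$f\in C(K)$. Let $\rho$ be a cluster point of $(\rho_{s_\alpha})$ in the compact
space $P(K\times L)$.

Suppose that $\rho\in\ol{\{\rho_s:s\in S_0\}}$ for a countable $S_0\sub S$. Take
$f\in C(K)$ and $g\in C(L)$, and put $h(x,z)=|f(x)-g(z)|$. Then
$\rho_s(h)=\|T(f\circ s)-g\|_1$ for all $s\in S$, and so
$\rho(h)=\|Tf-g\|_1$. Since $T$ is an isometry,
\[
\inf_{s\in S_0}\|f-f\circ s\|_1\le\|Tf-g\|_1+\inf_{s\in S_0}\rho_s(h)
\le2\|Tf-g\|_1.
\]
As $C(L)$ is dense in $L_1(\lambda)$, the right-hand side can be made
arbitrarily small. By Lemma \ref{criterion}, $\mu$ has countable type, a
contradiction.
\end{proof}

\subsection{Rosenthal compacta}

A \emph{Rosenthal compactum} is a space homeomorphic to a pointwise compact set
of Baire-one functions on a Polish space. Bourgain announced, and
Todor\v{c}evi\'c \cite{To99} proved, that regular measures on such spaces have
countable type; see \cite{MP12} for the history and another proof. This was
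deduced from Theorem \ref{main} in \cite{PS}, and our argument gives it in the
following form.

\begin{corollary}\label{ros}
For each Rosenthal compactum $K$ and each $\mu\in P(K)$ there is a sequence
$(s_n)$ in $S$ such that $\|f-f\circ s_n\|_1\to0$ for all $f\in C(K)$. In
particular, $\mu$ has countable type.
\end{corollary}

\begin{proof}
The square $K\times K$ is a Rosenthal compactum, and hence so is
$P(K\times K)$, by a theorem of Godefroy \cite{Go80}. In a Rosenthal compactum
each point in the closure of a set is the limit of a sequence from that set
\cite{BFT}. Thus Lemma \ref{approx} yields $s_n\in S$ with
$\nu_{s_n}\to\nu_{\id}$. Now evaluate at $h_f$ and apply Lemma \ref{criterion}.
\end{proof}

Corollary \ref{ros} leaves unanswered the following question of Pol
\cite{Po82}, for which a partial positive answer is given in \cite{MP12}.

\begin{problem}
Given a Rosenthal compactum $K$ and $\mu\in P(K)$, is there a countable family
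$\mathcal F$ of closed sets such that
$\mu(U)=\sup\{\mu(F):F\in\mathcal F,\ F\sub U\}$ for all open $U\sub K$?
\end{problem}

\end{document}
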